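\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Intervals of torsion in the $L^{p}$-cohomology of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $L^{p}$-cohomology of an irreducible symmetric space of
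non-compact type can fail to be Hausdorff for every $p$ in an open interval.
This happens, in the degree just above the rank, for the symmetric spaces of
$SL(n,\R)$ and $SL(n,\C)$ with $n\geq6$ and of $Sp(2n,\R)$ with $n\geq4$. In
each case the lower end of the interval is sharp. The proof compares
$L^{p}$-cohomology with a weighted $L^{2}$-cohomology by means of boundary
values, which are constructed from the Bernstein-Gelfand-Gelfand resolution.
\end{abstract}

\section{Introduction}

Let $X$ be a Riemannian symmetric space of non-compact type and of rank $r$. In
Chapter 8 of \cite{Gr}, Gromov raised the problem of finding the degrees and
exponents for which $L^{p}H^{k}(X)$ vanishes. The problem has two parts, since
this space is an extension of the reduced cohomology by the torsion, which is
the closure of zero. The torsion vanishes in degree $k+1$ exactly when every
$L^{p}$ form $\omega$ of degree $k$ is within $C\|d\omega\|_{p}$ of a closed
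form.

For $p=2$, Borel \cite{Bo} studied both parts using the Plancherel Theorem.
Pansu \cite{Pa} showed that a real hyperbolic space has torsion for at most one
exponent in each degree, while certain non-symmetric homogeneous spaces have
torsion on intervals. In higher rank, Bourdon and R\'{e}my \cite{BR} proved that
for large $p$ the cohomology is non-zero in degree $r$ and zero above it. Bader,
Bader, Bader and Sauer \cite{BBBS} recently proved vanishing below degree $r$
for all $p$ and, for simple groups, the absence of torsion in degree $r$. These
results leave open whether the torsion of a symmetric space is confined to
finitely many exponents. One might expect that it is, since the flows used in
Pansu's method fail to be hyperbolic on $L^{p}$ forms for only finitely many
$p$.

This paper gives a negative answer. Put $J=\lfloor(n+2)/4\rfloor$. Theorem
\ref{main} says that $L^{p}H^{r+1}(X)$ has torsion in the following cases:
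\[
\begin{array}{lll}
SL(n,\R)/SO(n), & n\geq6, & n-1<p<J(n-J),\\[2pt]
SL(n,\C)/SU(n), & n\geq6, & 2(n-1)<p<2J(n-J),\\[2pt]
Sp(2n,\R)/U(n), & n\geq4, & 2n<p<\min\{4n-2,\ n(n+1)/2\}.
\end{array}
\]
It also says that there is no torsion in this degree when $p$ is less than the
lower endpoint. Thus torsion on an interval occurs in the first degree that
\cite{BBBS} allows. We do not determine all of the exponents with torsion, and
we do not claim that the upper endpoints are optimal.

The proof has three steps. In Section \ref{sec-boundary} we attach boundary
values to a closed $L^{p}$ form of degree $r$. In Section \ref{sec-closed} we
show that, in the absence of torsion, a smooth closed $L^{p}$ form is a limit of
closed forms that also lie in a weighted $L^{2}$ space. In Sections \ref{sec-SL}
and \ref{sec-Sp} we show that one of the boundary values is always annihilated
by a power of a determinant of commuting vector fields. This forces it to vanish
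for the square integrable forms. We then write down a closed $L^{p}$ form for
which it does not vanish.

Several of the ideas have earlier sources. Obtaining boundary values by
integrating along a contracting flow is Pansu's method \cite{Pa}, which was
carried to higher rank in \cite{BR}. The passage from $L^{p}$ to
$L^{p}\cap L^{2}$ by random signs and F{\o}lner sets is modeled on arguments of
Herz \cite{He} and Rosenthal \cite{Ro}. Random signs give a related obstruction
for Bergman projections in \cite{BBGR}. The vanishing of a determinant on an
abelian unipotent subgroup is the low rank condition of Howe \cite{Ho}.

\section{Notation}

Throughout, $G$ is a connected, linear, semisimple Lie group that is
quasi-split, $K$ is a maximal compact subgroup and $X=G/K$. Let $A=\exp\fa$ be
the split torus of an Iwasawa decomposition and let $r=\dim\fa$. The centralizer
$\fh$ of $\fa$ in $\fg_{\C}$ is a Cartan subalgebra. Fix compatible systems of
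positive roots for $\fh$ and $\fa$. Since $G$ is quasi-split, every simple root
of $\fh$ restricts to a simple root of $\fa$. Let $H_{1},\dots,H_{r}$ be the
basis of $\fa$ dual to the simple restricted roots, and let
$A^{+}=\{\exp\sum t_{j}H_{j}\mid t_{j}>0\}$.

Let $W$ be the Weyl group of $(\fg_{\C},\fh)$, with its length function $\ell$
and its Bruhat order. Let $\rho$ be half the sum of the positive roots of $\fh$
and put
\[
\mu_{w}=\rho-w\rho\qquad(w\in W).
\]
If $w=s_{i_{1}}\cdots s_{i_{l}}$ is a reduced expression, then
\begin{equation}\label{inversions}
\mu_{w}=\sum_{k=1}^{l}s_{i_{1}}\cdots s_{i_{k-1}}\alpha_{i_{k}}.
\end{equation}

Let $\fn$ be the sum of the \emph{negative} restricted root spaces. Put
$N=\exp\fn$ and $S=NA$, with Lie algebra $\fs$. We identify $X$ with $S$, so
that the metric is left invariant. For $u\in N$ and $a\in A$ put
$\delta(ua)=a^{2\rho}$. The Riemannian measure is the left Haar measure
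$dx=a^{2\rho}\,du\,da$, and $\sigma=\delta^{-1}dx$ is a right Haar measure. We
write $R_{s}f(x)=f(xs)$. If $D$ is in the complexified enveloping algebra
$U(\fs)$, then $R(D)$ is the corresponding left invariant differential operator.

Forms are complex valued, and their coefficients are always taken in a left
invariant frame. If $\D$ is an $R(U(\fs))$-stable space of distributions on an
open subset of $S$, then the de Rham complex with coefficients in $\D$ is the
standard complex for $H^{\ast}(\fs,\D)=\Ext_{U(\fs)}^{\ast}(\C,\D)$.

Fix $1<p<\infty$ and put $q=p/(p-1)$. The space $L^{p}H^{k}(X)$ is the quotient
of the space of closed $L^{p}$ forms of degree $k$ by the subspace of those that
have an $L^{p}$ primitive. We say that it has \emph{torsion} if this subspace is
not closed. We will also use the Hilbert space
\[
\HH=L^{2}(S,\delta^{2/p-1}dx).
\]
The weight is chosen so that
\begin{equation}\label{norm}
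\|R_{s}f\|=\delta(s)^{-1/p}\|f\|
\end{equation}
holds both in $L^{p}(S)$ and in $\HH$.

Let $M_{w}$ be the Verma module for $\fg_{\C}$ with highest weight $-\mu_{w}$,
and let $v_{w}$ be a highest weight vector. We will use the following facts
(see \cite{BGG}, \cite{Ko} and Chapters 5 and 6 of \cite{Hu}).

\smallskip
(A) There is a resolution $\cdots\to B_{1}\to B_{0}\to\C\to0$ with
$B_{i}=\bigoplus_{\ell(w)=i}M_{w}$. If $\ell(w')=\ell(w)+1$, then the component
$M_{w'}\to M_{w}$ of the differential is injective when $w<w'$ and is zero
otherwise.

(B) The irreducible quotient of $M_{w'}$ is a subquotient of $M_{w}$ only if
$w\leq w'$.

(C) The weight $-\mu_{w}$ has multiplicity one in $\wedge\fn_{\C}$. Its weight
space is spanned by a product $\xi_{w}$ of $\ell(w)$ root vectors.

\section{The boundary values of closed forms}\label{sec-boundary}

We call a $U(\fs)$-module \emph{contracting} if $H_{j}+\lambda$ acts bijectively
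on it for every $j$ and every real number $\lambda<2\rho(H_{j})/p$. We call
$w\in W$ \emph{small} if
\[
\mu_{w}(H_{j})<2\rho(H_{j})/p\quad\text{for some }j.
\]
If $\ell(w)<r$, then (\ref{inversions}) shows that $\mu_{w}(H_{j})=0$ for some
$j$. So every such $w$ is small.

Let $\Omega$ be either $S$ or a set $OA^{+}$ with $O$ open in $N$. If $E$ is a
space of functions on $\Omega$, let $\D(E)$ be the space of finite sums of
distributions $R(D)g$ with $D\in U(\fs)$ and $g\in E$. We use the same notation
when $E$ is a space of sequences of functions, with $R(D)$ acting term by term.

\begin{lemma}\label{contracting}
The module $\D(E)$ is contracting if $E=L^{p}(\Omega)$, if
$E=L^{p}(S)\cap\HH$, or if $E$ is the space of bounded, of convergent, or of
null sequences in $L^{p}(S)$.
\end{lemma}

\begin{proof}
Put $T_{t}=e^{\lambda t}R_{\exp tH_{j}}$ for $t\geq0$. This acts on
distributions on $\Omega$, since $\Omega\exp(tH_{j})\subset\Omega$. By
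(\ref{norm}), its norm on $E$ is at most $e^{-\varepsilon t}$, where
$\varepsilon=2\rho(H_{j})/p-\lambda>0$.

The algebra $U(\fs)$ is spanned by elements $D$ with $[H_{j},D]=-kD$ and
$k\geq0$. For such a $D$ we have $T_{t}R(D)g=R(D)e^{-kt}T_{t}g$. It follows that
if $f\in\D(E)$, then $T_{t}f\to0$ as a distribution and the integral
\[
If=-\int_{0}^{\infty}T_{t}f\,dt
\]
defines an element of $\D(E)$. Since
\[
\frac{d}{dt}T_{t}f=(R(H_{j})+\lambda)T_{t}f=T_{t}(R(H_{j})+\lambda)f,
\]
the operator $I$ is a two sided inverse of $R(H_{j})+\lambda$.
\end{proof}

\begin{proposition}\label{edge}
Let $\D$ be a contracting module. If $w$ is small, then
$\Ext_{U(\fs)}^{k}(M_{w},\D)=0$ for all $k$. The canonical map
\[
\ker\big(\Hom_{\fs}(B_{r},\D)\to\Hom_{\fs}(B_{r+1},\D)\big)
\longrightarrow H^{r}(\fs,\D)
\]
is bijective.
\end{proposition}

\begin{proof}
As an $\fs$-module, $M_{w}=U(\fs)\otimes_{U(\fa)}\C_{-\mu_{w}}$. Hence
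\[
\Ext_{U(\fs)}^{k}(M_{w},\D)=\Ext_{U(\fa)}^{k}(\C_{-\mu_{w}},\D).
\]
The element $H_{j}+\mu_{w}(H_{j})$ of the commutative algebra $U(\fa)$ acts by
zero on the right hand side. If $w$ is small, then for some $j$ it also acts
bijectively. This proves the first assertion.

The resolution (A) gives a first quadrant spectral sequence with
$E_{1}^{i,k}=\Ext_{U(\fs)}^{k}(B_{i},\D)$ that converges to $H^{i+k}(\fs,\D)$.
The columns with $i<r$ vanish. So the edge map in degree $r$ is bijective.
\end{proof}

Thus a closed $r$-form $c$ with coefficients in a contracting module $\D$
determines homomorphisms $M_{w}\to\D$ for $\ell(w)=r$. We denote the image of
$v_{w}$ by $b_{w}(c)$ and call it a \emph{boundary value} of $c$. It depends
only on the class of $c$ in $H^{r}(\fs,\D)$, and it commutes with homomorphisms
of contracting modules.

\begin{lemma}\label{properties}
Let $\ell(w)=r$ and let $c$ be a closed $L^{p}$ form of degree $r$ on $X$.

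1. If the coefficients of $c$ are in $\HH$, then $b_{w}(c)\in\D(\HH)$.

2. If closed forms $c_{i}$ converge to $c$ in $L^{p}$, then
$b_{w}(c_{i})\to b_{w}(c)$ as distributions.

3. Let $w'>w$ have length $r+1$. Assume that every $w''<w'$ of length $r$, other
than $w$, is small. Then the homomorphism $M_{w}\to\D(L^{p}(S))$ determined by
$c$ vanishes on the image of $M_{w'}$.
\end{lemma}

\begin{proof}
For 1., use the inclusion of $\D(L^{p}(S)\cap\HH)$ in $\D(L^{p}(S))$.

For 2., let $E$ be the space of convergent sequences in $L^{p}(S)$. Every
element of $\D(E)$ is a convergent sequence of distributions. Taking the $i$-th
term and taking the limit are homomorphisms from $\D(E)$ to $\D(L^{p}(S))$.
Apply them to the boundary value of the cocycle $(c_{i})$.

For 3., the homomorphisms attached to small elements are zero by Proposition
\ref{edge}. So the assertion is the $M_{w'}$ component of the condition that
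defines the kernel in that proposition.
\end{proof}

The next lemma will be used to show that a boundary value is not zero.

\begin{lemma}\label{detect}
Let $\ell(w)=r$ and assume that $p\mu_{w}(H_{j})>2\rho(H_{j})$ for all $j$. Let
$H$ be one of the $H_{j}$. Assume that $\mu_{w}(H)=r$ and that the eigenvalues
of $\operatorname{ad}H$ on $\fs$ are $0$ and $-1$. Put
$\varphi_{t}(x)=x\exp tH$. Let $\Omega=OA^{+}$ with $O$ open and relatively
compact in $N$. Let $c$ be a smooth closed $L^{p}$ form of degree $r$ on $X$
such that

1. $|c(ua)|\leq Ca^{-\mu_{w}}$ for $ua\in\Omega$;

2. as $t\to\infty$, the forms $\varphi_{t}^{\ast}c$ converge locally uniformly
on $\Omega$ to the pullback $\gamma$ of a smooth form on $O$ under
$ua\mapsto u$;

3. the function $\gamma(\xi_{w})$ is not identically zero.

\noindent Then $b_{w}(c)\neq0$.
\end{lemma}

\begin{proof}
The first assumption says that $a^{-\mu_{w}}\in L^{p}(\Omega)$. In a left
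invariant frame the differential of $\varphi_{t}$ is $\Ad(\exp(-tH))$, which has
norm at most $Ce^{t}$. Hence on $\Omega$
\[
|\varphi_{t}^{\ast}c|\leq Ca^{-\mu_{w}},\qquad
|\varphi_{t}^{\ast}\iota_{H}c|\leq Ce^{-t}a^{-\mu_{w}}.
\]
Cartan's formula gives
$\gamma-c=d\int_{0}^{\infty}\varphi_{t}^{\ast}\iota_{H}c\,dt$. So $c$ and
$\gamma$ have the same class in $H^{r}(\fs,\D)$, where $\D=\D(L^{p}(\Omega))$.
It is therefore enough to show that $b_{w}(\gamma)\neq0$.

Let $C_{\bullet}=U(\fn)\otimes\wedge^{\bullet}\fn_{\C}$ be the standard
resolution of $\C$. Both $B_{\bullet}$ and $C_{\bullet}$ are projective
resolutions in the category of $\fh$-semisimple $(\fh+\fn_{\C})$-modules. Let
$\psi:B_{\bullet}\to C_{\bullet}$ be a homotopy equivalence in this category
that lifts the identity of $\C$. Since $\gamma$ is a pullback from $O$, it is a
relative $(\fs,\fa)$-cocycle. That is, it is a cocycle in
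$\Hom_{\fs}(C_{r},\D)$. It follows that $b_{w}(\gamma)=\gamma(\psi(v_{w}))$.

Write $\psi(v_{w})=\sum_{\xi}D_{\xi}\otimes\xi$, where $\xi$ runs over the
products of $r$ root vectors. Let $-\nu$ be the weight of $\xi$. If
$D_{\xi}\neq0$ and $\xi\neq\xi_{w}$, then by (C) the difference $\mu_{w}-\nu$ is
a non-empty sum of positive roots. Now $\gamma(\xi)(ua)$ is $a^{-\nu}$ times a
function of $u$, and it is bounded by $Ca^{-\mu_{w}}$ on $\Omega$. So
$\gamma(\xi)=0$ for every such $\xi$.

The coefficient of $\xi_{w}$ is a scalar $\kappa$. The weights $\mu_{w}$ are
distinct, so the differential of $B_{\bullet}/\fn B_{\bullet}$ is zero. Thus
$v_{w}$ represents a non-zero class in $H_{r}(\fn,\C)$. Its image under $\psi$
is the class of $\kappa\xi_{w}$, so $\kappa\neq0$. We conclude that
$b_{w}(\gamma)=\kappa\gamma(\xi_{w})\neq0$.
\end{proof}

\section{Closed range and square integrability}\label{sec-closed}

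The group $S$ is amenable. We use this in the form of Leptin's condition
\cite{Le}: for every compact set $B'\subset S$ there is a compact set
$F\subset S$ of positive measure with $\sigma(FB')\leq2\sigma(F)$.

\begin{theorem}\label{density}
Let $p>2$ and assume that $L^{p}H^{k+1}(X)$ has no torsion. Then every smooth
closed $L^{p}$ form of degree $k$ is a limit in $L^{p}$ of closed forms with
coefficients in $L^{p}(S)\cap\HH$.
\end{theorem}

\begin{proof}
By the open mapping theorem there is a constant $C$ such that every exact
$L^{p}$ form of degree $k+1$ has a primitive of at most $C$ times its norm.
Hence
\begin{equation}\label{poincare}
\Big|\int\omega\wedge d\eta\Big|\leq C\|d\omega\|_{p}\|d\eta\|_{q}
\end{equation}
for all smooth, compactly supported forms $\omega$ and $\eta$ of degrees $k$ and
$\dim X-k-1$.

The norm dual to that of $\HH$ is given by
$\|g\|_{\ast}^{2}=\int|g|^{2}\delta^{2/q-1}dx$. Fix $\omega$, and let $B$ be a
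compact neighborhood of the identity that contains its support. Put
$C_{B}=(2\sigma(BB^{-1}))^{1/q-1/2}$. We assert that for every $\eta$ and every
measurable decomposition $d\eta=g_{1}+g_{2}$,
\begin{equation}\label{improved}
\Big|\int\omega\wedge d\eta\Big|
\leq C\|d\omega\|_{p}\big(\|g_{1}\|_{q}+C_{B}\|g_{2}\|_{\ast}\big).
\end{equation}

Let $B'$ be the support of $\eta$. We may assume that $g_{1}$ and $g_{2}$ vanish
outside $B'$. Choose $F$ as in Leptin's condition. Let $\{s_{i}\}$ be a maximal
subset of $F$ such that the sets $s_{i}B$ are disjoint. It is finite, and we put
$M=\sum_{i}\delta(s_{i})^{-1}$. By maximality the sets $s_{i}BB^{-1}$ cover $F$.
Therefore
\begin{equation}\label{folner}
\sigma(FB')\leq2\sigma(BB^{-1})M.
\end{equation}

Let $L_{s}$ denote left translation of forms, and let $\epsilon_{i}$ be
independent random signs. Put
\[
\tilde{\omega}=\sum_{i}\epsilon_{i}\delta(s_{i})^{-1/p}L_{s_{i}}\omega,\qquad
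\tilde{\eta}=\sum_{i}\epsilon_{i}\delta(s_{i})^{-1/q}L_{s_{i}}\eta.
\]
Define $\tilde{g}_{1}$ and $\tilde{g}_{2}$ by the same formula as
$\tilde{\eta}$, so that $d\tilde{\eta}=\tilde{g}_{1}+\tilde{g}_{2}$. The
independence of the signs and the disjointness of the sets $s_{i}B$ give
\[
\mathbb{E}\int\tilde{\omega}\wedge d\tilde{\eta}=M\int\omega\wedge d\eta,\qquad
\|d\tilde{\omega}\|_{p}=M^{1/p}\|d\omega\|_{p}.
\]
Since $q<2$, we have
\[
\mathbb{E}\|\tilde{g}_{1}\|_{q}^{q}
\leq\int\Big(\sum_{i}\delta(s_{i})^{-2/q}|L_{s_{i}}g_{1}|^{2}\Big)^{q/2}dx
\leq M\|g_{1}\|_{q}^{q}.
\]
Next, $\|L_{s}g\|_{\ast}^{2}=\delta(s)^{2/q-1}\|g\|_{\ast}^{2}$, and so
$\mathbb{E}\|\tilde{g}_{2}\|_{\ast}^{2}=M\|g_{2}\|_{\ast}^{2}$. The numbers
$\|\tilde{g}_{2}\|_{q}$ and $\|\tilde{g}_{2}\|_{\ast}$ are the norms of
$\delta^{1/q}\tilde{g}_{2}$ in $L^{q}(\sigma)$ and in $L^{2}(\sigma)$. This form
is supported in $FB'$. H\"{o}lder's inequality and (\ref{folner}) now give
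\[
\mathbb{E}\|\tilde{g}_{2}\|_{q}
\leq\sigma(FB')^{1/q-1/2}M^{1/2}\|g_{2}\|_{\ast}
\leq C_{B}M^{1/q}\|g_{2}\|_{\ast}.
\]
Apply (\ref{poincare}) to $\tilde{\omega}$ and $\tilde{\eta}$, take expectations
and divide by $M$. This proves (\ref{improved}).

By (\ref{improved}) and the Hahn-Banach theorem, the functional
$d\eta\mapsto\int\omega\wedge d\eta$ extends, with the same bound, to the sum of
the spaces of forms defined by $\|\cdot\|_{q}$ and $\|\cdot\|_{\ast}$. The
extension is given by a form $\beta$ with coefficients in $L^{p}(S)\cap\HH$ and
with $\|\beta\|_{p}\leq C\|d\omega\|_{p}$. By construction $\omega-\beta$ is
closed.

Finally, let $c$ be a smooth closed $L^{p}$ form of degree $k$. Since $X$ is
complete, there are smooth compactly supported functions $0\leq\chi_{i}\leq1$
with $\chi_{i}\to1$ pointwise and $\|d\chi_{i}\|_{\infty}\to0$. Apply the above
to $\omega_{i}=\chi_{i}c$. Then $\omega_{i}\to c$ and $d\omega_{i}\to0$ in
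$L^{p}$. The constant $C$ does not depend on $i$, so the closed forms
$\omega_{i}-\beta_{i}$ converge to $c$.
\end{proof}

\begin{lemma}\label{injective}
Let $\fv$ be an abelian subalgebra of $\fn$, and let $\Delta\in U(\fv)$ be a
non-zero eigenvector for $\Ad(S)$. Then $R(\Delta)$ is injective on $\D(\HH)$.
\end{lemma}

\begin{proof}
Let $f\in\D(\HH)$ and $R(\Delta)f=0$. Since $\Delta$ is an eigenvector,
$R(\Delta)R_{s}f=0$ for all $s\in S$. For $\phi\in C_{c}^{\infty}(S)$ put
$f_{\phi}=\int\phi(s)R_{s}f\,ds$. This is a smooth function that is annihilated
by $R(\Delta)$. It lies in $\HH$, because the derivatives in the expression for
$f$ can be moved onto $\phi$.

The function $\delta$ is constant on the cosets $x\exp\fv$. By Fubini's theorem
$f_{\phi}$ is square integrable on almost all of them. On each coset $R(\Delta)$
is a non-zero differential operator with constant coefficients, so the Euclidean
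Plancherel Theorem gives $f_{\phi}=0$. As $\phi$ is arbitrary, $f=0$.
\end{proof}

\begin{corollary}\label{criterion}
Let $p>2$, let $\ell(w)=r$ and let $\Delta$ be as in Lemma \ref{injective}.
Assume that $R(\Delta)b_{w}(c)=0$ for every closed $L^{p}$ form $c$ of degree
$r$, and that $b_{w}(c)\neq0$ for some smooth one. Then $L^{p}H^{r+1}(X)$ has
torsion.
\end{corollary}

\begin{proof}
By Lemma \ref{injective} and part 1 of Lemma \ref{properties}, $b_{w}$ vanishes
on the closed forms with coefficients in $L^{p}(S)\cap\HH$. If there were no
torsion, then Theorem \ref{density} and part 2 of Lemma \ref{properties} would
imply that it vanishes on all smooth closed $L^{p}$ forms.
\end{proof}

\section{The special linear groups}\label{sec-SL}

In this section $G=SL(n,\F)$ with $\F=\R$ or $\C$, and $e=\dim_{\R}\F$. We
assume that $n\geq6$ and put
\[
m=\lfloor n/2\rfloor,\qquad J=\lfloor(m+1)/2\rfloor=\lfloor(n+2)/4\rfloor\geq2.
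\]
The group $A$ is diagonal and $N$ is lower triangular. We have $r=n-1$ and
$2\rho(H_{j})=ej(n-j)$. If $\F=\C$, then $\fg_{\C}$ is the sum of two copies of
$\mathfrak{sl}(n,\C)$. In that case the matrix units $E_{kl}$ and the Weyl group
elements below belong to the copy that acts on $G$ by holomorphic vector fields.

We represent $w$ in the symmetric group by the sequence $w(n,n-1,\dots,1)$. Then
$\ell(w)$ is the number of increasing pairs in the sequence. The number
$\mu_{w}(H_{j})$ is the amount by which the sum of its first $j$ terms falls
short of $n+(n-1)+\dots+(n-j+1)$. For the rest of the section $w$ is the element
with sequence
\[
(1,n,n-1,\dots,2).
\]
Thus $\ell(w)=r$, $\mu_{w}(H_{j})=n-j$, $a^{\mu_{w}}=a_{1}^{n}$ and
$\xi_{w}=E_{21}\wedge\dots\wedge E_{n1}$.

Let $\fv$ be the lower left $m\times m$ block of $\fn$. It is an abelian ideal
of $\fs$, on which $S$ acts by left and right multiplication by triangular
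matrices. So
\[
\Delta=\det(E_{kl})_{n-m<k\leq n,\ 1\leq l\leq m}
\]
is an eigenvector for $\Ad(S)$.

\begin{proposition}\label{SL-equation}
If $p<eJ(n-J)$, then $R(\Delta)b_{w}(c)=0$ for every closed $L^{p}$ form $c$ of
degree $r$.
\end{proposition}

\begin{proof}
Let $J+1\leq i\leq n-J+1$ and put $w'=s_{i}w$. Its sequence is obtained from
that of $w$ by exchanging the terms in positions $i$ and $i+1$. Its increasing
pairs are in the positions $(i,i+1)$ and $(1,l)$, $2\leq l\leq n$. In particular
$\ell(w')=r+1$.

An element $w''<w'$ of length $r$ is obtained by exchanging one of these pairs.
The pair $(i,i+1)$ gives $w$. For the pair $(1,l)$, the first $l-1$ terms of
$w''$ are a rearrangement of the terms of $w'$ in positions $2,\dots,l$. Hence
\[
\mu_{w''}(H_{l-1})=
\begin{cases}
0 & \text{if }l\neq i,\\
1 & \text{if }l=i.
\end{cases}
\]
Since $J\leq i-1\leq n-J$, we have $2\rho(H_{i-1})\geq eJ(n-J)>p$. So $w''$ is
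small in both cases.

We have $\mu_{w'}=\mu_{w}+\alpha_{i}$. Thus the image of $v_{w'}$ in $M_{w}$ is
a non-zero multiple of $E_{i+1,i}v_{w}$. Part 3 of Lemma \ref{properties} gives
$R(E_{i+1,i})b_{w}(c)=0$. Taking commutators, we find
\begin{equation}\label{block}
R(E_{kl})b_{w}(c)=0\qquad\text{for }J+1\leq l<k\leq n-J+2.
\end{equation}

A monomial of $\Delta$ has one factor in each of the $m-J$ columns
$J+1,\dots,m$, and these factors lie in distinct rows. There are only $J-2$ rows
with $k>n-J+2$, and $J-2<m-J$. So every monomial has a factor that appears in
(\ref{block}). Since the factors commute, the proposition follows.
\end{proof}

\begin{proposition}\label{SL-form}
If $p>e(n-1)$, then there is a smooth closed $L^{p}$ form $c$ of degree $r$ with
$b_{w}(c)\neq0$.
\end{proposition}

\begin{proof}
For $v\in\C^{n}-\{0\}$ consider
\[
\theta_{v}=(v^{\ast}z)^{-n}\sum_{j=1}^{n}(-1)^{j-1}z_{j}\,
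dz_{1}\wedge\dots\wedge\widehat{dz_{j}}\wedge\dots\wedge dz_{n}.
\]
This is a holomorphic form of top degree on the complement of the hyperplane
$v^{\ast}z=0$ in $\mathbb{P}^{n-1}(\C)$. In particular it is closed. The map
$\Phi_{v}(xK)=[xx^{\ast}v]$ sends $X$ into this complement. Put
$c_{v}=\Phi_{v}^{\ast}\theta_{v}$. Note that $v$ is complex even when $\F=\R$.

The pullback of $c_{v}$ by $g\in G$ is $c_{g^{\ast}v}$, and
$c_{\lambda v}=\bar{\lambda}^{-n}c_{v}$ for $\lambda\in\C^{\times}$. It follows
that
\begin{equation}\label{cv}
|c_{v}(xK)|\leq C\|x^{\ast}v\|^{-n}.
\end{equation}
Let $\mathbf{e}_{1}$ be the first standard basis vector. Let $\phi\geq0$ be a
non-zero test function on $\C^{n}$ supported in a small neighborhood of
$\mathbf{e}_{1}$. Then
\[
c=\int\phi(v)c_{v}\,dv
\]
is a smooth closed form of degree $r$.

We first show that $c$ is in $L^{p}$. Choose $\tau$ with $e/p<\tau<1/(n-1)$ and
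put $t_{j}=1+\tau(n+1-2j)$. Then $0<t_{j}<2$ and $\sum t_{j}=n$. For $a\in A$ we
have $\|av\|^{n}\geq\prod_{j}|a_{j}v_{j}|^{t_{j}}$. Also, $|v_{j}|^{-t_{j}}$ is
locally integrable on $\C$. So if $k\in K$, then
\[
|c(kaK)|\leq C\int_{\|v\|\leq2}\|av\|^{-n}dv
\leq C'\prod_{j}a_{j}^{-t_{j}}=C'a^{-2\tau\rho/e}.
\]
In polar coordinates the density of the Riemannian measure is at most a constant
times $a^{2\rho}$, $a\in A^{+}$. Since $p\tau/e>1$, the form $c$ is in $L^{p}$.

We now check the conditions of Lemma \ref{detect} with $H=H_{1}$. We have
$p(n-j)>ej(n-j)$ for $1\leq j\leq r$, and $\mu_{w}(H_{1})=r$. Choose a
neighborhood $O$ of the identity in $N$, and the support of $\phi$, so small
that the first coordinate of $u^{\ast}v$ has modulus at least $1/2$ for $u\in O$
and $v\in\operatorname{supp}\phi$. Then (\ref{cv}) gives
$|c(ua)|\leq Ca_{1}^{-n}$, which is condition 1.

As $t\to\infty$,
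\[
\Phi_{v}(ua\exp tH_{1})=[ua^{2}\exp(2tH_{1})u^{\ast}v]
\longrightarrow[u\mathbf{e}_{1}].
\]
The convergence is locally uniform, with all derivatives, and is uniform in $v$.
So condition 2 holds with
\[
\gamma=\Big(\int\phi(v)(v^{\ast}u\mathbf{e}_{1})^{-n}dv\Big)\,
du_{21}\wedge\dots\wedge du_{n1}.
\]
If the support of $\phi$ is small enough, the integral is not zero at $u=1$.
This gives condition 3.
\end{proof}

\section{The Siegel upper half space}\label{sec-Sp}

In this section $G=Sp(2n,\R)$ with $n\geq4$. So $r=n$, and $X$ is the space of
symmetric $n\times n$ matrices $Z=U+iY$ with $Y$ positive definite. The positive
roots are $\varepsilon_{j}\pm\varepsilon_{k}$ for $j<k$ and $2\varepsilon_{j}$.
We have $\rho=(n,\dots,1)$ and
\[
2\rho(H_{j})=j(2n+1-j)\quad(j<n),\qquad2\rho(H_{n})=n(n+1)/2.
\]
Let $\fv$ be the sum of the root spaces for the roots
$-\varepsilon_{j}-\varepsilon_{k}$, $j\leq k$. We arrange that $\exp\fv$ acts by
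the real translations of $Z$, and that $g$ in the Levi factor $GL(n,\R)$ acts by
$Z\mapsto{}^{t}g^{-1}Zg^{-1}$. Let $V$ be the dual of the standard
representation of $\mathfrak{gl}(n,\C)$. Then $\fv_{\C}=\mathrm{Sym}^{2}V$, so
$U(\fv)$ is the algebra of polynomials on the space of symmetric bilinear forms
on $V$. The determinant, $\det\in U(\fv)$, is an eigenvector for $\Ad(S)$.

Let $w=s_{n}s_{n-1}\cdots s_{1}$. Then
\[
w\rho=(n-1,\dots,1,-n),\qquad
\mu_{w}=\sum_{j=1}^{n}(\varepsilon_{j}+\varepsilon_{n}),\qquad
\mu_{w}(H_{j})=j.
\]

\begin{proposition}\label{Sp-equation}
There is an integer $k>0$ such that, if $p<\min\{4n-2,n(n+1)/2\}$, then
$R(\det^{k})b_{w}(c)=0$ for every closed $L^{p}$ form $c$ of degree $n$.
\end{proposition}

\begin{proof}
The assumption on $p$ says that $2\rho(H_{j})>p$ for all $j\geq2$. We first show
that every $w''\neq w$ of length $n$ is small. This is clear if a reduced
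expression for $w''$ omits a simple reflection. Otherwise each simple reflection
occurs once. Since $w''\neq w$, there is a $j\geq2$ such that $s_{j}$ stands to
the right of all of its neighbors in the Dynkin diagram. By (\ref{inversions}),
$\mu_{w''}(H_{j})=1$, so $w''$ is small.

Let $Q$ be the quotient of $M_{w}$ by the images of all $M_{w'}$ with $w'>w$ and
$\ell(w')=n+1$. By part 3 of Lemma \ref{properties}, it is enough to show that a
power of $\det$ annihilates $Q$.

Among these $w'$ are the elements $s_{i}w$ with $i<n$. The quotient of $M_{w}$
by their images is the generalized Verma module with highest weight $-\mu_{w}$
(\cite{Hu}, 9.4). Up to a twist by a character of $\mathfrak{gl}(n,\C)$, it is
\[
P=U(\fv)\otimes\mathrm{Sym}^{n}V.
\]
Another such element is $w'=s_{2\varepsilon_{n-1}}w$, for which
$w'\rho=(n-1,\dots,2,-1,-n)$. It has the same length as the $s_{i}w$ and is
different from them. By (B), the image of $v_{w'}$ in $P$ is therefore not zero.

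This image is a $\mathfrak{gl}(n,\C)$-highest weight vector of weight
$-\mu_{w}-2\varepsilon_{n-1}$. Let $x,y\in V$ have weights $-\varepsilon_{n}$
and $-\varepsilon_{n-1}$. The weight space in question has dimension three, and
its highest weight vectors are the multiples of
\begin{equation}\label{relation}
y^{2}\otimes x^{n}-2xy\otimes x^{n-1}y+x^{2}\otimes x^{n-2}y^{2}.
\end{equation}
The kernel of $P\to Q$ is stable under $GL(n,\C)$. So it contains
(\ref{relation}) for all $x,y\in V$.

By Lemma \ref{span} in the appendix, the fiber of the finitely generated
$U(\fv)$-module $Q$ at every non-degenerate form is zero. Thus the support of
$Q$ is contained in the zero set of $\det$. The Nullstellensatz completes the
proof.
\end{proof}

\begin{proposition}\label{Sp-form}
If $p>2n$, then there is a smooth closed $L^{p}$ form $c$ of degree $n$ with
$b_{w}(c)\neq0$.
\end{proposition}

\begin{proof}
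Let $\mathbf{e}_{n}$ be the last standard basis vector of $\C^{n}$ and put
$z=(Z+i)^{-1}\mathbf{e}_{n}$. The form
\[
c=dz_{1}\wedge\dots\wedge dz_{n}
=(-1)^{n}\det(Z+i)^{-1}\bigwedge_{j=1}^{n}(dZ\,z)_{j}
\]
is closed. The entries of $Y^{-1/2}\,dZ\,Y^{-1/2}$ have bounded length in the
invariant metric. Hence
\begin{equation}\label{siegel-bound}
|c|\leq C\,|\det(Z+i)|^{-1}(\det Y)^{1/2}\,\|Y^{1/2}z\|^{n}.
\end{equation}
From $z^{\ast}(Y+1)z=\operatorname{Im}z^{\ast}(Z+i)z\leq\|z\|$ we get
$\|z\|\leq1$ and $\|Y^{1/2}z\|\leq1$. The same argument shows that
$\|(Z+i)^{-1}\|\leq1$.

In the bounded realization $T=(Z-i)(Z+i)^{-1}$ one has
\[
\det(1-T\bar{T})=4^{n}\det Y\,|\det(Z+i)|^{-2},
\]
and the invariant measure is $\det(1-T\bar{T})^{-n-1}dT$. The integral of
$\det(1-T\bar{T})^{\lambda}dT$ converges for $\lambda>-1$ (\cite{Hua}, Chapter
2). By (\ref{siegel-bound}), $|c|\leq C\det(1-T\bar{T})^{1/2}$. So $c$ is in
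$L^{p}$ for $p>2n$.

We apply Lemma \ref{detect} with $H=H_{n}$ and with $O$ any relatively compact
open neighborhood of the identity. The inequalities
$p\mu_{w}(H_{j})>2\rho(H_{j})$ hold since $p>2n$, and $\mu_{w}(H_{n})=n$. On
$OA^{+}$ we have $(\det Y)^{1/2}=(a_{1}\cdots a_{n})^{-1}$ and
$\|Y\|\leq Ca_{n}^{-2}$. So (\ref{siegel-bound}) gives condition 1.

The flow is $\varphi_{t}(U+iY)=U+ie^{-t}Y$. Thus condition 2 holds, and $\gamma$
is given by the formula for $c$ with $Z$ replaced by $U$. At $U=0$ this is a
non-zero multiple of $dU_{1n}\wedge\dots\wedge dU_{nn}$, which does not vanish
on $\xi_{w}$. This is condition 3.
\end{proof}

\section{The torsion theorem}

We first show that there is no torsion in degree $r+1$ for small exponents. In
the next proposition $G$ is any group as in Section 2.

\begin{proposition}\label{below}
If $1<p<\min_{j}2\rho(H_{j})$, then $L^{p}H^{r+1}(X)$ has no torsion.
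\end{proposition}

\begin{proof}
Let $\ell(w)=r$. If a simple restricted root is not represented in a reduced
expression for $w$, then $\mu_{w}(H_{j})=0$ for some $j$. Otherwise each is
represented once, and (\ref{inversions}) gives $\mu_{w}(H_{j})=1$ for the $j$
that corresponds to the last letter. So $w$ is small. By Proposition \ref{edge},
$H^{r}(\fs,\D)=0$ for every contracting module $\D$.

Suppose that there is torsion. Then there is a bounded sequence of $L^{p}$ forms
$\omega_{i}$ of degree $r$, each at distance $1$ from the closed forms, with
$\|d\omega_{i}\|_{p}\to0$. Let $E_{b}$ and $E_{0}$ be the spaces of bounded and
of null sequences in $L^{p}(S)$. By Lemma \ref{contracting} the quotient
$\D(E_{b})/\D(E_{0})$ is contracting, and $(\omega_{i})$ is a cocycle with
values in it. Hence $\omega_{i}=d\beta_{i}+\omega_{i}'$, where the sequence
$(\omega_{i}')$ has coefficients in $\D(E_{0})$.

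Let $\mathcal{T}$ and $\mathcal{K}$ be as in Lemma \ref{smoothing} of the
appendix. The forms $\mathcal{T}\omega_{i}'+\mathcal{K}d\omega_{i}$ tend to zero
in $L^{p}$. Their differentials are
$\mathcal{T}d\omega_{i}+d\mathcal{K}d\omega_{i}=d\omega_{i}$. So the distance
from $\omega_{i}$ to the closed forms tends to zero, which is a contradiction.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Put $J=\lfloor(n+2)/4\rfloor$. Let $X$, its rank $r$ and the numbers
$p_{0}<p_{1}$ be given by one of the rows of the following table.
\[
\begin{array}{llccc}
X & & r & p_{0} & p_{1}\\ \hline
SL(n,\R)/SO(n) & n\geq6 & n-1 & n-1 & J(n-J)\\
SL(n,\C)/SU(n) & n\geq6 & n-1 & 2(n-1) & 2J(n-J)\\
Sp(2n,\R)/U(n) & n\geq4 & n & 2n & \min\{4n-2,\ n(n+1)/2\}
\end{array}
\]
Then $L^{p}H^{r+1}(X)$ is Hausdorff for $1<p<p_{0}$, and it is not Hausdorff for
any $p$ with $p_{0}<p<p_{1}$.
\end{theorem}

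\begin{proof}
In each case $p_{0}=\min_{j}2\rho(H_{j})$, so the first assertion is Proposition
\ref{below}. For the second, note that $p_{0}>2$. The hypotheses of Corollary
\ref{criterion} hold by Propositions \ref{SL-equation} and \ref{SL-form} for the
first two rows, and by Propositions \ref{Sp-equation} and \ref{Sp-form} for the
third.
\end{proof}

\begin{corollary}
If $p>5$ or $1<p<5/4$, then there is an $n$ such that the cohomology of
$SL(n,\R)/SO(n)$ has torsion for all exponents in a neighborhood of $p$.
\end{corollary}

\begin{proof}
The interval in the first row contains $(n-1,2n-4)$, and for $n\geq6$ these
intervals cover $(5,\infty)$. Since $X$ is complete, the adjoint of $d$ on
$L^{p}$ forms of degree $r$ is, up to sign, $d$ on $L^{q}$ forms of degree
$\dim X-r-1$. By the closed range theorem, $L^{p}H^{r+1}(X)$ has torsion if and
only if $L^{q}H^{\dim X-r}(X)$ does. This gives the exponents less than $5/4$.
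\end{proof}

\appendix

\section{Two elementary lemmas}

\begin{lemma}\label{span}
Let $\langle\ ,\ \rangle$ be a non-degenerate symmetric bilinear form on a
complex vector space $V$ of dimension $n\geq3$. Then the elements
\[
x^{n-2}\big(\langle y,y\rangle x^{2}-2\langle x,y\rangle xy
+\langle x,x\rangle y^{2}\big),\qquad x,y\in V,
\]
span $\mathrm{Sym}^{n}V$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $x_{1},\dots,x_{n}$, and regard $\mathrm{Sym}^{n}V$
as a space of functions on the unit sphere in $\R^{n}$. It is the sum of the
spaces of spherical harmonics of degrees $l=n,n-2,\dots$, which are irreducible
and inequivalent under $O(n)$. The span in question is $O(n)$-stable. Take
$x=x_{1}$ and $y=x_{j}$, and sum over $j\geq2$. This shows that the span
contains the function $h(x_{1})$, where
\[
h(t)=(n-2)t^{n}+t^{n-2}.
\]
By Rodrigues' formula, the inner product of $h(x_{1})$ with the zonal harmonic
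of degree $l$ is a non-zero multiple of
\[
\int_{-1}^{1}h^{(l)}(t)(1-t^{2})^{l+(n-3)/2}dt.
\]
For each of the above values of $l$, the polynomial $h^{(l)}$ is non-zero and
even, with non-negative coefficients. So the integral is positive. Thus the span
contains all of the irreducible summands.
\end{proof}

The second lemma is the usual regularization of forms on a Lie group.

\begin{lemma}\label{smoothing}
There are operators $\mathcal{T}$ and $\mathcal{K}$ on the forms on $S$ with
distribution coefficients such that $1-\mathcal{T}=d\mathcal{K}+\mathcal{K}d$.
The operator $\mathcal{K}$ is bounded on $L^{p}$. So is $\mathcal{T}\circ R(D)$
for every $D\in U(\fs)$, where $R(D)$ acts on the coefficients.
\end{lemma}

\begin{proof}
For $Y\in\fs$ put $\varphi_{Y}(x)=x\exp Y$. Let $\phi$ be a test function on
$\fs$ with integral $1$, and define
\[
\mathcal{T}\omega=\int_{\fs}\phi(Y)\varphi_{Y}^{\ast}\omega\,dY,\qquad
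\mathcal{K}\omega=-\int_{\fs}\phi(Y)\int_{0}^{1}
\varphi_{tY}^{\ast}\iota_{Y}\omega\,dt\,dY.
\]
The identity is Cartan's formula, and $\mathcal{K}$ is bounded by (\ref{norm}).
The exponential map of $S$ is a diffeomorphism. So $\mathcal{T}$ is a matrix of
operators $\int\phi'(s)R_{s}\,ds$ with $\phi'\in C_{c}^{\infty}(S)$. Integration
by parts shows that $\mathcal{T}\circ R(D)$ has the same form.
\end{proof}

\begin{thebibliography}{BBGR}

\bibitem[BBBS]{BBBS} Saar Bader, Shaked Bader, U. Bader and R. Sauer,
\emph{Fixed point properties and cohomology of Banach representations of
arithmetic groups}, arXiv:2609.24951.

\bibitem[BBGR]{BBGR} D. B\'{e}koll\'{e}, A. Bonami, G. Garrig\'{o}s and F.
Ricci, \emph{Littlewood-Paley decompositions related to symmetric cones and
Bergman projections in tube domains}, Proc. London Math. Soc. 89 (2004).

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand,
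\emph{Differential operators on the base affine space and a study of
$\mathfrak{g}$-modules}, in Lie Groups and their Representations, Halsted, 1975.

\bibitem[Bo]{Bo} A. Borel, \emph{The $L^{2}$-cohomology of negatively curved
Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985).

\bibitem[BR]{BR} M. Bourdon and B. R\'{e}my, \emph{Non-vanishing for group
$L^{p}$-cohomology of solvable and semisimple Lie groups}, J. \'{E}c. polytech.
Math. 10 (2023).

\bibitem[Gr]{Gr} M. Gromov, \emph{Asymptotic invariants of infinite groups},
London Math. Soc. Lecture Note Series 182, Cambridge University Press, 1993.

\bibitem[He]{He} C. Herz, \emph{The theory of $p$-spaces with an application to
convolution operators}, Trans. Amer. Math. Soc. 154 (1971).

\bibitem[Ho]{Ho} R. Howe, \emph{On a notion of rank for unitary representations
of the classical groups}, in Harmonic Analysis and Group Representations,
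Liguori, 1982.

\bibitem[Hua]{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several
Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem[Hum]{Hu} J. E. Humphreys, \emph{Representations of Semisimple Lie
Algebras in the BGG Category $\mathcal{O}$}, Amer. Math. Soc., 2008.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel-Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[Le]{Le} H. Leptin, \emph{On locally compact groups with invariant
means}, Proc. Amer. Math. Soc. 19 (1968).

\bibitem[Pa]{Pa} P. Pansu, \emph{Cohomologie $L^{p}$ et pincement}, Comment.
Math. Helv. 83 (2008).

\bibitem[Ro]{Ro} H. P. Rosenthal, \emph{On the subspaces of $L^{p}$ $(p>2)$
spanned by sequences of independent random variables}, Israel J. Math. 8 (1970).

\end{thebibliography}

\end{document}
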